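\documentclass[11pt]{article}
\usepackage[in]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\exc}{{\sf exc}}
\newcommand{\dist}{{\sf dist}}

\title{A short proof of the monotone edge-flip theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ito et al.\ proved that any orientation of a $2k$-edge-connected graph on $n$ vertices can be made $k$-edge-connected by at most $kn^3$ single edge flips, none of which lowers the edge-connectivity.
We give a short, self-contained proof, based on one elementary uncrossing lemma that is applied twice.
The proof is algorithmic, does not assume Nash-Williams' orientation theorem, and reduces the number of flips to $2kn^2$.
\end{abstract}

\section{Introduction}

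An \emph{orientation} of an undirected graph $G=(V,E)$ assigns a direction to each edge.
Its \emph{edge-connectivity} $\lambda(D)$ is the least number of edges that enter a non-empty proper subset of $V$.
Nash-Williams~\cite{NW}, generalizing Robbins~\cite{Robbins}, showed that every $2k$-edge-connected graph has an orientation $D$ with $\lambda(D)\ge k$.

Ito et al.~\cite{Ito} discovered that such an orientation can be reached from any initial one by reversing one edge at a time, with no loss of edge-connectivity along the way.
Following them, we call the reversal of one edge a \emph{flip}, and write $D\rightarrow D'$ when a flip turns $D$ into $D'$.
We prove their theorem in the following form.

\begin{theorem}
\label{thm:main}
Let $k\ge 0$ be an integer, $G=(V,E)$ a $2k$-edge-connected graph with $|V|\ge 2$, and $D$ an orientation of $G$ with $\lambda(D)\le k$.
Then one can find in polynomial time a sequence $D=D_0\rightarrow D_1\rightarrow\dots\rightarrow D_\ell$ such that
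\[
\lambda(D_0)\le\lambda(D_1)\le\dots\le\lambda(D_\ell)=k
\qquad\text{and}\qquad
\ell\le 2k|V|^2 .
\]
\end{theorem}

The bound in~\cite{Ito} is $k|V|^3$, which is at least $2k|V|^2$.
The assumption $\lambda(D)\le k$ is implicit there, as the conclusion forces it.
Later papers~\cite{MPS,HS} state the theorem with the bound $(k-\lambda(D))|V|^3$, which is smaller than ours when $\lambda(D)$ is very close to $k$.
A brief additional argument covers that form too.

\begin{theorem}
\label{thm:gap}
The sequence in Theorem~\ref{thm:main} can be chosen so that also $\ell\le (k-\lambda(D))|V|^3$.
\end{theorem}

The proof in~\cite{Ito} repeatedly reverses a path, and measures progress by the family of minimal tight sets.
A reversal may create new tight sets.
To control them, the path has to join a ``safe source'' to a ``safe sink,'' and is assembled from two pieces inside a carefully chosen set.
The existence of safe vertices, the construction of the path, the preservation of connectivity, and the decrease of the potential each take a separate argument.

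We measure progress by the distance to a fixed vector of in-degrees, so that new tight sets do not matter.
We may then use \emph{any} path of individually flippable edges that leads from a vertex whose in-degree is too small to one whose in-degree is too large.
The existence of the vector and of the path both follow from Lemma~\ref{lem:free}, whose proof is one paragraph long.
The only tools we take for granted are the submodularity of the cut function and, for the running time, maximum flows.

\subsection*{Related Work}

M\"uhlenthaler, Peyrille, and Szigeti~\cite{MPS} extended the theorem of Ito et al.\ to hypergraphs, and simplified its proof for graphs.
Their proof retains safe sources, safe sinks, and a potential defined by minimal tight sets.

Hoppenot and Szigeti~\cite{HS} showed that $k(|V|-1)$ flips suffice for $k\in\{2,3\}$.
They take a $k$-edge-connected orientation from Nash-Williams' theorem, pass to a sparse subgraph of it, and flip only edges on which $D$ disagrees with that subgraph.
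They also showed that flipping only disagreeing edges can get stuck when $k\ge 4$.
We too aim at a target and sparsify, but we prescribe only in-degrees.
The comparison of two orientations through their in-degrees, with path reversals that respect tight sets, goes back to Frank~\cite{Frank82}.

Recently, Kobayashi~\cite{Kobayashi} proved that any two $k$-edge-connected orientations of a $(2k+1)$-edge-connected graph are joined by flips through $k$-edge-connected orientations.
With Nash-Williams' theorem this implies that a monotone sequence exists, though by a much longer argument.
After reducing the graph by contractions, he rounds half-degrees two at a time, at vertices that no tight cut separates, and then reaches the rounded degrees by flips.
Our two steps follow the same plan, and we claim no novelty for the plan itself.
Pairing vertices of odd degree already occurs in~\cite{NW}, and the half-integral starting point is that of the submodular flow proof of Nash-Williams' theorem~\cite{Frank93}.

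The choice of a minimal set among tight sets and their complements has precedents in~\cite{Ito,HS}, where it is made relative to a root vertex.
Our contribution is the root-free Lemma~\ref{lem:free}, together with the observation that it settles both steps at once.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:gap} in Section~\ref{sec:gap}.
Section~\ref{sec:conclusion} contains closing remarks.

\section{Preliminaries}
\label{sec:prelim}

Graphs may have multiple edges, and we put $n:=|V|\ge 2$.
An ordered pair $(u,v)$ of vertices, in particular a directed edge, \emph{enters} a set $X\subseteq V$ if $u\notin X$ and $v\in X$.
The set $X$ \emph{spans} $(u,v)$ if $u,v\in X$.

Let $D$ be an orientation of $G$.
We write $\delta^-_D(X)$ for the number of edges entering $X$, and $i_G(X)$ for the number of edges with both ends in $X$.
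Then
\begin{equation}
\label{eq:sum}
\delta^-_D(X)=\sum_{v\in X}\delta^-_D(v)-i_G(X).
\end{equation}
If $D'$ arises from $D$ by reversing a directed $(s,t)$-path, then
\begin{equation}
\label{eq:reverse}
\delta^-_{D'}(X)=\delta^-_D(X)+|X\cap\{s\}|-|X\cap\{t\}|.
\end{equation}

Suppose that $D$ is \emph{$h$-edge-connected}, that is, $\lambda(D)\ge h$, where $h\ge 0$ is an integer.
A non-empty set $X\subsetneq V$ is \emph{$h$-tight} if $\delta^-_D(X)=h$.
An ordered pair of distinct vertices, or an edge, is \emph{$h$-free} if it enters no $h$-tight set.
We omit $h$ when it is understood.
Freeness can be tested by one maximum flow computation.
We use two standard facts.
\begin{description}
\item[(F1)] If $X$ and $Y$ are tight, $X\cap Y\ne\emptyset$, and $X\cup Y\ne V$, then $X\cap Y$ is tight.
Indeed, submodularity gives $\delta^-_D(X\cap Y)\le\delta^-_D(X)+\delta^-_D(Y)-\delta^-_D(X\cup Y)\le h$.
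\item[(F2)] If $(s,t)$ is free, then reversing an $(s,t)$-path preserves $h$-edge-connectivity.
This is immediate from~\eqref{eq:reverse}.
\end{description}

\section{Proof of the Main Theorem (Theorem~\ref{thm:main})}
\label{sec:main}

There is nothing to prove for $k=0$, so let $k\ge 1$.

\subsection{Proof Outline}

Let $2G$ be the graph obtained from $G$ by doubling every edge.
A \emph{target} is a $2k$-edge-connected orientation $H$ of $2G$ in which every vertex has even in-degree.
Given a target $H$ and an orientation $D$ of $G$, define the \emph{excess} of a vertex $v$ and the \emph{distance} from $D$ to $H$ as the integers
\[
\exc(v):=\delta^-_D(v)-\tfrac12\delta^-_H(v),
\qquad
\dist(D,H):=\sum_{v\in V}\max\{\exc(v),0\}.
\]
Since $i_{2G}=2i_G$, equation~\eqref{eq:sum} gives
\begin{equation}
\label{eq:exc}
\exc(X):=\sum_{v\in X}\exc(v)=\delta^-_D(X)-\tfrac12\delta^-_H(X)\qquad(X\subseteq V).
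\end{equation}
In particular $\exc(V)=0$, and so $\dist(D,H)=\frac12\sum_{v\in V}|\exc(v)|$.

The theorem rests on the next two lemmas.
The first provides a target near $D$, and the second lets us move towards it.

\begin{lemma}
\label{lem:target}
For any orientation $D$ of $G$, one can find in polynomial time a target $H$ with $\dist(D,H)\le k(n-1)+n/4$.
\end{lemma}

\begin{lemma}
\label{lem:path}
Let $H$ be a target and $D$ an orientation of $G$ with $h:=\lambda(D)<k$.
Then $D$ has an $(s,t)$-path of $h$-free edges with $\exc(s)<0<\exc(t)$.
\end{lemma}

We deduce the theorem in Section~\ref{sec:algorithm}.
The two lemmas are proved in Sections~\ref{sec:target} and~\ref{sec:path} from a common tool, which is given in Section~\ref{sec:free}.

\subsection{The Algorithm and Its Validity}
\label{sec:algorithm}

Fix a target $H$ as in Lemma~\ref{lem:target}.
While the current orientation has edge-connectivity $h<k$, perform the following \emph{round}.
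\begin{quote}
Take a path $s=v_0,v_1,\dots,v_m=t$ as in Lemma~\ref{lem:path}.
Flip its edges one by one, from the last to the first, but stop as soon as the edge-connectivity exceeds $h$.
\end{quote}

After each flip of a round, exactly a subpath from some $v_i$ to $t$ has been reversed.
The pair $(v_i,t)$ was free at the start of the round, because any set it enters is entered by an edge of the path.
By (F2), the edge-connectivity is still at least $h$.
A flip changes it by at most one, so it equals $h$ throughout the round, except that the final flip may raise it to $h+1$.
Hence the whole sequence is monotone and never exceeds $k$.

Suppose that the round stops at $v_i$.
It has lowered the positive excess of $t$ by one, raised the excess of $v_i$ by one, and changed no other excess.
Thus the distance to $H$ has not increased.
If $v_i=s$, the distance has decreased, since $s$ had negative excess.
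If $v_i\ne s$, the edge-connectivity has increased.
So, for the initial orientation $D$, there are at most $\dist(D,H)+k-\lambda(D)$ rounds, and the number of flips satisfies
\begin{equation}
\label{eq:length}
\ell\le(n-1)\bigl(\dist(D,H)+k-\lambda(D)\bigr).
\end{equation}
By Lemma~\ref{lem:target}, this is at most $(n-1)(kn+n/4)\le 2kn^2$.
Each path is found by a graph search among the free edges, and $k\le|E|$, so the running time is polynomial.
\qed

\subsection{Existence of a Free Pair}
\label{sec:free}

\begin{lemma}
\label{lem:free}
Let $D$ be an $h$-edge-connected directed graph on $V$, and $B$ a non-empty set of ordered pairs of distinct vertices.
Suppose that whenever a pair in $B$ enters a tight set $Y$, each of $Y$ and $V-Y$ spans a pair in $B$.
Then $B$ contains a free pair.
\end{lemma}

\begin{proof}
Among $V$, the tight sets, and the complements of tight sets, choose an inclusionwise minimal set $X$ that spans a pair in $B$, say $(u,v)$.
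Reversing all edges of $D$ and all pairs in $B$ exchanges the tight sets with their complements, and affects neither the hypothesis nor the conclusion.
So we may assume that $X$ is tight or $X=V$.
Suppose that $(u,v)$ enters a tight set $Y$.
If $X\cup Y=V$, then $V-Y$ is contained in $X-\{v\}$ and spans a pair in $B$.
Otherwise $X\cap Y$ is tight by (F1).
It is contained in $X-\{u\}$ and is entered by $(u,v)$, so it spans a pair in $B$.
Both cases contradict the minimality of $X$.
Hence $(u,v)$ is free.
\end{proof}

\subsection{Construction of a Target (Proof of Lemma~\ref{lem:target})}
\label{sec:target}

We start with the usual sparse certificate~\cite{NI}.
Remove a maximal forest from $G$, then a maximal forest from what remains, and so on, $2k$ times in all.
Let $F$ be the set of removed edges, so that $|F|\le 2k(n-1)$.
A cut that is not contained in $F$ meets each of the forests, by their maximality.
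Hence every cut of $G$ has at least $2k$ edges in $F$.
Direct both copies of each edge of $G$ as in $D$, and then flip one copy of each edge in $F$.
This gives a $2k$-edge-connected orientation $H$ of $2G$.

Call a vertex \emph{odd} if its in-degree in $H$ is odd.
As $i_{2G}$ is even, \eqref{eq:sum} shows that $\delta^-_H(X)$ has the parity of the number of odd vertices in $X$.
Thus $V$, the $2k$-tight sets, and their complements each contain an even number of odd vertices.
If there is an odd vertex, the set $B$ of all ordered pairs of distinct odd vertices is therefore non-empty.
If such a pair enters a tight set $Y$, then each of $Y$ and $V-Y$ contains an odd vertex, and hence two.
So Lemma~\ref{lem:free} gives a free pair $(s,t)\in B$.
Reverse an $(s,t)$-path of $H$, which exists since $k\ge1$.
By (F2), $H$ remains $2k$-edge-connected, and it has two fewer odd vertices.
After at most $n/2$ such steps, each taking polynomial time, $H$ is a target.

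Starting from the doubled $D$, we have reversed $|F|$ edges and at most $n/2$ paths, and each reversal changed two in-degrees by one.
Therefore
\[
\dist(D,H)=\frac14\sum_{v\in V}\bigl|2\delta^-_D(v)-\delta^-_H(v)\bigr|
\le\frac{2|F|+n}{4}\le k(n-1)+\frac n4 . \tag*{\qed}
\]

\subsection{Construction of a Path (Proof of Lemma~\ref{lem:path})}
\label{sec:path}

Let $S$ and $T$ be the sets of vertices of negative and positive excess, respectively.
By~\eqref{eq:exc}, every $h$-tight set $X$ of $D$ has $\exc(X)\le h-k<0$, and so $\exc(V-X)>0$.
Thus
\begin{equation}
\label{eq:hit}
\text{every tight set contains a vertex of $S$ and misses a vertex of $T$.}
\end{equation}
A tight set exists because $h=\lambda(D)$, so $S$ and $T$ are non-empty.

Let $Z\supseteq T$ be the set of vertices from which $T$ can be reached along free edges, and suppose for a contradiction that $Z\cap S=\emptyset$.
Let $B$ be the set of edges entering $Z$.
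No edge in $B$ is free, by the definition of $Z$.
By~\eqref{eq:hit}, the non-empty proper set $Z$ is not tight, so $\delta^-_D(Z)>h$ and $B\ne\emptyset$.

Suppose that an edge $(u,v)\in B$ enters a tight set $Y$.
The set $Y\cap Z$ contains $v$ and avoids $S$, while $Y\cup Z$ contains $T$ and misses $u$.
Both are non-empty proper subsets of $V$, and by~\eqref{eq:hit} neither is tight.
Hence more edges enter each of them than enter $Y$.
An edge that enters $Y\cap Z$ but not $Y$ belongs to $B$ and is spanned by $Y$.
An edge that enters $Y\cup Z$ but not $Y$ belongs to $B$ and is spanned by $V-Y$.
So Lemma~\ref{lem:free} applies and gives a free edge in $B$, a contradiction.
\qed

\section{Proof of Theorem~\ref{thm:gap}}
\label{sec:gap}

Put $c:=k-\lambda(D)$; we may assume $c\ge1$.
Before running the algorithm, we move the target $H$ of Lemma~\ref{lem:target} closer to $D$.
Suppose that $H$ has a $2k$-free pair $(t,s)$ with $\exc(s)<0<\exc(t)$.
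By~\eqref{eq:sum}, $\delta^-_H$ takes only even values, so it is at least $2k+2$ on every set entered by $(t,s)$.
By~\eqref{eq:reverse}, we may thus reverse a $(t,s)$-path of $H$, and then another one, to obtain a target whose distance from $D$ is smaller by one.
Repeat this until no such pair remains, which takes polynomial time.

Now let $\exc(s)<0$, and let $Y_1,\dots,Y_m$ be the inclusionwise minimal $2k$-tight sets of $H$ containing $s$.
By (F1), their complements are pairwise disjoint, so $m\le n-1$.
Let $Q$ be the intersection of the $Y_i$, with $Q=V$ if $m=0$.
For each $t\in Q-\{s\}$ the pair $(t,s)$ is free, and hence $\exc(t)\le0$.
Using $\exc(V)=0$ and~\eqref{eq:exc}, we get
\[
\exc(s)\ge\exc(Q)=-\sum_{i=1}^m\exc(V-Y_i)=\sum_{i=1}^m\bigl(\delta^-_D(Y_i)-k\bigr)\ge-(n-1)c .
\]
At most $n-1$ vertices have negative excess, so $\dist(D,H)\le(n-1)^2c$.
Then~\eqref{eq:length} gives $\ell\le(n-1)((n-1)^2+1)c\le cn^3$.
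The bound $2kn^2$ still holds, since the distance has not increased.
\qed

\section{Concluding Remarks}
\label{sec:conclusion}

The proof never assumes that $G$ has a $k$-edge-connected orientation.
Like the original one, it therefore reproves Nash-Williams' theorem.
We have treated graphs only, and have not addressed the hypergraph version in~\cite{MPS}.

The optimal number of flips is not determined here.
If each edge of a directed path is replaced by $2k$ parallel edges, then $k(|V|-1)$ flips are necessary, and this many always suffice for $k\in\{2,3\}$~\cite{HS}.
Theorem~\ref{thm:main} is within a factor $O(|V|)$ of this lower bound.
We do not know whether $O(k|V|)$ flips suffice in general.

\end{document}
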